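\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\ssat}{ssat}

\title{Sharp Bounds for Cycle-semisaturated Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $C_k$-semisaturated if adding any missing edge creates a new cycle of length $k$. Let $\ssat(n,C_k)$ be the least number of edges in such a graph on $n$ vertices. In 2013, F\"uredi and Kim conjectured that $\ssat(n,C_5)=\frac{11}{8}n+O(1)$, and that $\ssat(n,C_k)=n+\frac{n}{2k-10}+O(k)$ for all large $k$.

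We prove both estimates. For long cycles we also find the true order of the error term, which is $\log k$ once $n\ge k^2\log_2k$.
\end{abstract}

\section{Introduction}

Given a graph $F$, we call a graph $G$ \emph{$F$-semisaturated} if adding any missing edge to $G$ creates a new copy of $F$. The \emph{semisaturation number} $\ssat(n,F)$ is the least number of edges in an $n$-vertex $F$-semisaturated graph. If we also require $G$ to be $F$-free, then we obtain the \emph{saturation number} $\sat(n,F)$, which goes back to Erd\H{o}s, Hajnal, and Moon \cite{EHM}. Clearly
\[
\ssat(n,F)\le \sat(n,F).
\]
For $F=C_k$, the semisaturation problem asks how few edges a graph can have if every two nonadjacent vertices are joined by a path of length exactly $k-1$.

The two numbers agree for the shortest cycles. Both equal $n-1$ for $C_3$, and both equal $\lfloor(3n-5)/2\rfloor$ for $C_4$ by work of Ollmann \cite{O} and Tuza \cite{T}. Chen \cite{C} proved that $\sat(n,C_5)=\lceil 10(n-1)/7\rceil$ for $n\ge21$. Mohammadian, Poursoltani, and Tayfeh-Rezaie \cite{MPT} proved that $\sat(n,C_k)=n+\frac{n}{k-4}+O(1)$ for each fixed even $k\ge28$. F\"uredi and Kim discovered that semisaturated graphs can be considerably sparser.

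\begin{theorem}[\cite{FK}]\label{thm:FK}
For $n\ge5$ we have $\ssat(n,C_5)\le\lceil\frac{11}{8}(n-1)\rceil$. For $n\ge k\ge6$ we have
\[
n+\frac{n}{2k-2}-2<\ssat(n,C_k)<n+\frac{n}{2k-10}+k-1.
\]
\end{theorem}

They conjectured that both of their upper bounds are essentially tight.

\begin{conjecture}[\cite{FK}]\label{conj:five}
We have $\ssat(n,C_5)=\frac{11}{8}n+O(1)$.
\end{conjecture}

\begin{conjecture}[\cite{FK}]\label{conj:long}
There is a $k_0$ such that $\ssat(n,C_k)=n+\frac{n}{2k-10}+O(k)$ for all $k>k_0$.
\end{conjecture}

To our knowledge, the asymptotic value of $\ssat(n,C_k)$ was not previously known for any $k\ge5$. The argument of \cite{MPT} does not apply here. It uses $C_k$-freeness to keep pendant vertices away from long paths, while in the graphs behind Conjecture~\ref{conj:long} almost every vertex of these paths carries a pendant vertex.

Our construction for long cycles draws on an idea used by English, Masa\v{r}\'ik, McCourt, Meger, Ross, and Spiro \cite{E} for cycle saturation games. They organize a graph into blocks hanging from a central vertex. Paths between distant vertices are then forced through the roots of the blocks, and the choices made in the separate blocks add up to a whole interval of path lengths. Chains of blocks give us long intervals of lengths at little cost, which improves the construction. Our lower bound for long cycles also forces paths through roots, in this case those of a breadth-first forest.

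\subsection{Our Results}

We begin by confirming Conjecture~\ref{conj:five}.

\begin{theorem}\label{thm:five}
We have $\ssat(n,C_5)=\frac{11}{8}n+O(1)$.
\end{theorem}

Our main result concerns long cycles. All logarithms are to base $2$.

\begin{theorem}\label{thm:long}
If $n\ge k\ge14000$, then
\[
\ssat(n,C_k)\ge n+\frac{n}{2k-10}+\frac12\min\left\{\log k,\frac{n}{k^2}\right\}-6.
\]
\end{theorem}

Together with Theorem~\ref{thm:FK}, this proves Conjecture~\ref{conj:long}. The logarithmic term has the correct order, as we show by a construction (Proposition~\ref{prop:construction}). This gives the following sharper form of the conjecture.

\begin{corollary}\label{cor:log}
If $k\ge14000$ and $n\ge k^2\log k$, then
\[
\frac12\log k-6\le\ssat(n,C_k)-n-\frac{n}{2k-10}\le4\log k+48.
\]
\end{corollary}

Qiu, He, Lu, and Xu \cite{Q} showed that the wheel $W_k=K_1\vee C_k$ satisfies $\ssat(n,W_k)=n-1+\ssat(n-1,C_k)$ for $k\ge8$ and $n\ge56k^3$. Hence we also obtain the following.

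\begin{corollary}
If $k\ge14000$ and $n\ge56k^3$, then $\ssat(n,W_k)=2n+\frac{n}{2k-10}+O(\log k)$.
\end{corollary}

Section~\ref{S:prelim} sets up the rooted forests used in both lower bounds. We prove Theorem~\ref{thm:five} in Section~\ref{S:five}, and we prove Theorem~\ref{thm:long} and Corollary~\ref{cor:log} in Section~\ref{S:long}. Some open problems are given in Section~\ref{S:con}.

\subsection{Preliminaries}\label{S:prelim}

In the lower bound proofs, $G$ is a $C_k$-semisaturated graph on $n\ge k\ge5$ vertices. In particular, $G$ has diameter at most $k-1$. A \emph{leaf} is a vertex of degree $1$ in $G$, and $H$ is the graph obtained from $G$ by deleting the leaves. For $v\in V(H)$, let $\lambda(v)$ be the number of leaves adjacent to $v$. The first part of the next lemma appears in \cite{FK}.

\begin{lemma}\label{lem:leaves}
We have $\lambda(v)\le1$ for all $v$, and $H$ has minimum degree at least $2$. Moreover, for distinct $u,v\in V(H)$, the graph $H$ contains a $u$--$v$ path
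\begin{itemize}
\item of length $k-1$ if $u$ and $v$ are nonadjacent,
\item of length $k-2$ if $\lambda(u)=1$, and
\item of length $k-3$ if $\lambda(u)=\lambda(v)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
If two leaves had a common neighbor, or if the neighbor of a leaf had degree $2$, then the only path between some two nonadjacent vertices would have length $2$. This proves the first sentence. For the rest, take a path of length $k-1$ between $u$ and $v$, between the leaf at $u$ and $v$, or between the two leaves, and note that a leaf is never an internal vertex of a path.
\end{proof}

From now on, degrees, neighbors, and paths refer to $H$ unless stated otherwise. Let $S\subseteq V(H)$ be nonempty. The \emph{depth} $d(v)$ of a vertex $v$ is its distance to $S$. For each $v\notin S$ we fix a neighbor of depth $d(v)-1$ and call it the \emph{parent} of $v$. This defines a forest, and we speak of children and descendants in the usual way, counting each vertex as a descendant of itself. Following parents from $v$ leads to a vertex of $S$, the \emph{root} of $v$. The vertices of $S$ are their own roots.

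A \emph{link} is an edge of $H$ that lies neither in this forest nor in $H[S]$. We write $t$ for the number of links. There is one forest edge for each vertex of $H-S$, so
\begin{equation}\label{eq:count}
e(G)-n=e(H)-|V(H)|=e(H[S])-|S|+t.
\end{equation}

\section{Proof of Theorem~\ref{thm:five}}\label{S:five}

Let $k=5$. By Theorem~\ref{thm:FK}, it suffices to prove that $e(G)\ge\frac{11}8n-O(1)$.

Call a vertex \emph{big} if its degree in $G$ is at least $66$, and let $b\le e(G)/33$ be the number of big vertices. Suppose first that every other vertex has a big neighbor in $G$. Then there are at most $b$ leaves. Each vertex that is neither big nor a leaf accounts for one edge to a big vertex and at least half of another edge. Thus $e(G)\ge\frac32(n-2b)\ge\frac32n-\frac1{11}e(G)$, which gives $e(G)\ge\frac{11}8n$.

We may therefore assume that $G$ has a vertex $v_0$ whose closed neighborhood contains no big vertex. Let $S$ consist of the vertices of $H$ within distance $2$ of $v_0$ in $G$. Then $|S|\le66^2$. Since $G$ has diameter at most $4$, every vertex of $H$ has depth at most $2$, and every vertex with a leaf has depth at most $1$.

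The \emph{cluster} of a vertex $u$ of depth $1$ consists of $u$, its children, and its leaf if it has one. Let $q(u)$ be the number of children of $u$, and let $g(u)$ be the number of ends of links at these children. Every child has degree at least $2$, so $g(u)\ge q(u)$. Let $h(u)$ be the number of links at $u$, where a link to $S$ is counted twice. We give the cluster the \emph{charge}
\begin{equation}\label{eq:charge}
\sigma(u):=3\big(1+\lambda(u)+q(u)\big)-4\big(g(u)+h(u)\big)\le3+3\lambda(u)-q(u)-4h(u).
\end{equation}
The clusters cover all but at most $2|S|$ vertices of $G$, and $\sum_u(g(u)+h(u))=2t$. Hence $3n\le6|S|+8t+\sum_u\sigma(u)$. By \eqref{eq:count}, it suffices to show that $\sum_u\sigma(u)\le O(1)$.

Call a vertex outside $S$ \emph{busy} if it is incident with at least five links. We record three consequences of \eqref{eq:charge}.
\begin{itemize}
\item If $\sigma(u)\ge0$, then $h(u)\le1$, $q(u)\le6$, and the cluster has no busy vertex. In particular, the root of $u$ is its only neighbor in $S$.
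\item If $\sigma(u)>0$ and $\lambda(u)=0$, then $h(u)=0$, $g(u)=q(u)\in\{1,2\}$, and $\sigma(u)=3-q(u)$.
\item If $\sigma(u)>0$ and $\lambda(u)=h(u)=1$, then $g(u)=q(u)\in\{0,1\}$ and $\sigma(u)=2-q(u)$.
\end{itemize}

\begin{lemma}\label{lem:regular}
All but $O(1)$ vertices $u$ of depth $1$ have the following properties, where $a$ denotes the root of $u$.
\begin{itemize}
\item[(a)] If $\lambda(u)=1$ and $\sigma(u)\ge0$, then $u$ has a neighbor $v$ that is busy or adjacent to $a$.
\item[(b)] If $\lambda(u)=0$ and $\sigma(u)>0$, then some child $x$ of $u$ has a neighbor $v\ne u$ that is busy or adjacent to $a$.
\item[(c)] If in (b) we have $q(u)=1$ and $v$ is not busy, then $v$ and $a$ have a common neighbor.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $a\in S$ and one of the properties, and let $X$ be the set of vertices with root $a$ for which this is the first property to fail. For each pair in $X$ we find a path of a special form that starts at one member and ends in the cluster of the other. Only $O(1)$ paths of this form start at any member of $X$. Thus $\binom{|X|}2=O(|X|)$, so $|X|=O(1)$. Let $u,u'\in X$ be distinct.

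For (a), Lemma~\ref{lem:leaves} gives a path $uxx'u'$. If $x=a$, then $x'$ shows that $u'$ satisfies (a). So $x\ne a$, and similarly $x'\ne a$. Hence $x$ and $x'$ lie outside $S$ and are not busy. After reversing the path if necessary, $x'$ is not a child of $x$. Then each of the last two steps follows a link or goes to a parent. At most $7\cdot5\cdot5$ such paths start at $u$.

For (b), the vertices $u,u'$ are nonadjacent, so there is a path $uxyx'u'$. If $x=a$, then $x'$ is a child of $u'$, and $y$ shows that $u'$ satisfies (b). So $x$ is a child of $u$, and similarly $x'$ is a child of $u'$. Then $xy$ and $yx'$ are links and $y$ is not busy. At most $8$ such paths start at $u$.

For (c), let $x,v$ and $x',v'$ be the vertices given by (b) for $u$ and $u'$. The neighbors of $u$ are $a$ and $x$, the neighbors of $x$ are $u$ and $v$, and likewise for $u'$ and $x'$. There is a path $uy_1y_2y_3x'$. If $y_3=u'$, then $y_2=a$ and $y_1=x$, which is impossible as $d(x)=2$. So $y_3=v'$. Since $v'$ and $a$ have no common neighbor, $y_1\ne a$. Hence the path is $uxvv'x'$, where $vv'$ and $v'x'$ are links and neither $v$ nor $v'$ is busy. At most $16$ such paths start at $u$.
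\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Call the cluster of $u$ \emph{regular} if $u$ satisfies (a)--(c). Each regular cluster with $\sigma(u)>0$ sends all of its charge along one link, to the cluster containing the other end. Let $a$ be the root of $u$.
\begin{itemize}
\item[(R1)] If $\lambda(u)=0$, then it uses the link $xv$ from (b).
\item[(R2)] If $\lambda(u)=1$, then take $v$ from (a). Note that $uv$ is the only link at $u$. If $v$ is busy, then the cluster uses $uv$. Otherwise, take a path $uxya$ from Lemma~\ref{lem:leaves}. The cluster uses $xy$ if $x$ is a child of $u$, and it uses $uv$ if $x=v$.
\end{itemize}
Every transfer has amount $1$ or $2$. If a transfer arrives at a vertex $v$ that is not busy, then $d(v)=1$ and the transfer has one of two types.
\begin{itemize}
\item[I.] It comes from a vertex of depth $2$ that is not busy. If its amount is $2$, then by (c) the vertex $v$ has two neighbors of depth at most $1$, and so has a link to such a vertex.
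\item[II.] It comes from a vertex $u$ of depth $1$ whose only neighbors of depth at most $1$ are $v$ and its root $a$. Here $v$ is adjacent to $u$, $y$, and $a$, and so has two links to vertices of depth at most $1$.
\end{itemize}

Suppose that $\lambda(v)=1$, $h(v)=2$, and $v$ receives two transfers of type II. Then $v$ has only one neighbor in $S$, so $v$ and both senders have the same root $a$. Lemma~\ref{lem:leaves} gives a path $vxya$. As $d(y)\le1$, the vertex $x$ is neither of the senders. Thus $x$ is a child of $v$ and $xy$ is a link.
\begin{itemize}
\item[(R3)] If in this situation $g(v)=1$, then the cluster of $v$ sends $1$ along $xy$.
\end{itemize}
This transfer also has type I, unless $y$ is busy. No cluster sends twice, so at most one transfer arrives at each end of a link.

We now bound the final charge of the cluster of a vertex $v$. Counting what they receive, $v$ and its leaf contribute at most $6-2h(v)$, a busy child contributes at most $3-2\cdot5=-7$, and any other child contributes at most $-1$. So the final charge is always at most $6$, and it is at most $0$ if $h(v)\ge3$ or the cluster has a busy vertex. A regular cluster that receives nothing also ends with charge at most $0$. Consider any other regular cluster.

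\textbf{Case 1:} $h(v)=1$. The transfer received must have type I and amount $1$. If $\lambda(v)=0$, then $\sigma(v)\le-1$ by \eqref{eq:charge}. If $\lambda(v)=1$, then no neighbor of $v$ is busy or adjacent to the root of $v$, so $\sigma(v)\le-1$ by (a).

\textbf{Case 2:} $h(v)=2$ and $\lambda(v)=0$. Then $\sigma(v)\le-5$, and the cluster receives at most $4$.

\textbf{Case 3:} $h(v)=2$ and $\lambda(v)=1$. Then $\sigma(v)\le-2-g(v)$. So we may assume that $v$ receives two transfers, one of which has amount $2$. They cannot both have type I, since $v$ would then have no link to a vertex of depth at most $1$. So one has type II, and this forces the other to have type II as well. As shown above, $g(v)\ge1$. Either $g(v)\ge2$ and $\sigma(v)\le-4$, or $\sigma(v)=-3$ and (R3) applies.

In every case the final charge is at most $0$. Only $O(1)$ clusters are not regular, so $\sum_u\sigma(u)\le O(1)$ as required.
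\end{proof}

\section{Long Cycles}\label{S:long}

In this section we assume $k\ge14000$.

We first describe the plan. The graphs of F\"uredi and Kim consist of a small core and many paths with $k-5$ internal vertices, each of which carries a leaf. Each such path contains one link, which pays for $2k-10$ vertices. In a general graph we share every vertex equally among the links below it, and try to show that a link pays for at most $2k-10$ vertices on average. We root our forest at a longest path of vertices of degree $2$. This choice guarantees that no link pays for more than $2k-2$ vertices. If that path is short, then almost all expensive links are compensated by cheap links next to them. If it is long, then two expensive links cannot have a common root, since some two of their leaves would not be joined by a path of length $k-1$.

Two ingredients have counterparts in \cite{MPT}, where the edges outside a breadth-first forest are distributed along root paths, and where two very long paths in a $C_k$-saturated graph are shown not to share an end. Enlarging a subgraph by short returning paths is a device from \cite{FK}.

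\subsection{Threads and Weights}

The graph $H$ has at least $k/2$ vertices. It is not a cycle, since pairs at distance $2$ and $3$ on a cycle cannot both be joined by paths of length $k-1$. A \emph{thread} is a path in $H$ all of whose vertices have degree $2$. The two edges leaving a thread lead to its \emph{anchors}, which may coincide.

\begin{lemma}\label{lem:thread}
If a thread has $p\ge5$ vertices, then $p\le k$, and its anchors are joined by a path of length $\ell$ for every $\ell$ with $k-p\le\ell\le k-4$.
\end{lemma}

\begin{proof}
Let the thread be $v_1\cdots v_p$, and let $2\le j\le p-2$ with $j\ne k-1$. A path of length $k-1$ from $v_1$ to $v_{j+1}$ must step to one anchor, follow a path of some length $\ell$ to the other anchor, and take $p-j$ further steps along the thread. Hence $\ell=k-2-p+j$. Taking $j=2$ gives $p\le k$, and then every $j$ with $2\le j\le p-2$ is allowed.
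\end{proof}

Let $m$ be the largest number of vertices in a thread, and set
\[
R:=k-1-\frac m2,\qquad K:=\left\lfloor\frac k7\right\rfloor\ge2000.
\]
Let $S_0$ consist of a thread with $m$ vertices together with its anchors. If there is no thread, then let $m=0$ and let $S_0$ be a single vertex. A path from a middle vertex of the thread needs at least $m/2$ steps to reach an anchor. Hence every vertex of $H$ is within distance $R$ of $S_0$.

For a vertex $x$, let $P_x$ be the forest path from $x$ to its root, with the root omitted. For a link $e=xy$, put $d(e):=d(x)+d(y)$. We start with $S=S_0$. While some link $e=xy$ has $d(e)\le K$, we add the vertices of $P_x$ and $P_y$ to $S$ and choose a new forest. Each step adds between $1$ and $K$ vertices, keeps $H[S]$ connected, and increases $e(H[S])-|S|$ by at least $1$.

From now on $S$ is the final set, and $\beta:=e(H[S])-|S|+1$. There were at most $\beta$ steps, so by Lemma~\ref{lem:thread} and \eqref{eq:count},
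\begin{equation}\label{eq:S}
|S|\le k+2+K\beta,\qquad e(G)-n=t+\beta-1.
\end{equation}
All depths are still at most $R$. Every link $e$ has $d(e)>K$, and so both of its ends lie outside $S$.

For $v\notin S$, let $c(v)$ be the number of ends of links at descendants of $v$. Since $H$ has minimum degree at least $2$, we have $c(v)\ge1$, and $v$ has degree $2$ if $c(v)=1$. Note that $c$ does not decrease as we move towards the root.

\begin{definition}
The \emph{weight} and the \emph{full weight} of a link $e=xy$ are
\[
w(e):=\sum_{v\in P_x}\frac1{c(v)}+\sum_{v\in P_y}\frac1{c(v)},\qquad
w^*(e):=\sum_{v\in P_x}\frac{1+\lambda(v)}{c(v)}+\sum_{v\in P_y}\frac{1+\lambda(v)}{c(v)}.
\]
The vertices of $P_x\cup P_y$ with $c(v)=1$ form a thread $T(e)$, possibly empty. Let $p(e)$ be its number of vertices, and let $r(e)$ be the number of terms of $w(e)$ with $c(v)\ge3$. The \emph{defect} of $e$ is
\[
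\delta(e):=\frac{m-p(e)}2+\frac{2R-d(e)}2+\frac{r(e)}6.
\]
\end{definition}

All three summands of $\delta(e)$ are nonnegative. Each $v\notin S$ appears exactly $c(v)$ times in the sums over all links, so
\begin{equation}\label{eq:n}
n\le2|S|+\sum_ew^*(e)\le2|S|+2\sum_ew(e).
\end{equation}
Since $\frac m2+R=k-1$, we also have
\begin{equation}\label{eq:w}
w(e)\le p(e)+\frac{d(e)-p(e)}2-\frac{r(e)}6=k-1-\delta(e).
\end{equation}

\subsection{Preliminary Bounds on the Weights}

The construction of $S$ forces short paths near $S$ to follow the forest.

\begin{lemma}\label{lem:short}
Let $P$ be a $z$--$z'$ path of length $\ell$ with $d(z)+d(z')+\ell\le K$. If $z$ and $z'$ have the same root, then $P$ is the unique path between them in the forest. Otherwise $P$ follows the forest from $z$ to its root, continues in $H[S]$ to the root of $z'$, and follows the forest to $z'$.
\end{lemma}

\begin{proof}
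A link $e$ on $P$ would have $d(e)\le d(z)+d(z')+\ell\le K$. So $P$ uses only forest edges and edges of $H[S]$. Each tree of the forest meets $S$ only in its root, and the result follows.
\end{proof}

We first treat the case in which no thread is very long.

\begin{lemma}\label{lem:nolong}
If $m\le k-150$, then $\sum_ew(e)\le(k-6)t+35$.
\end{lemma}

\begin{proof}
In this case $R\ge k/2+74$. For a link $e=xy$, let $Z(e)$ be the set of vertices $v\in P_x\cup P_y$ with $c(v)\le2$. Call distinct links $e,e'$ \emph{siblings} if $Z(e)\cap Z(e')\ne\emptyset$. All vertices of $P_x$ with $c(v)=2$ have the same two link ends below them, and likewise for $P_y$. So every link has at most two siblings. Call $e$ \emph{tight} if $\delta(e)<5$ and each sibling of $e$ has defect less than $15$.

Let $e=xy$ be tight. We claim that every vertex within distance $k/2$ of $x$ lies in $Z(e)$ or in $Z(e')$ for a sibling $e'$ of $e$.

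Since $\delta(e)<5$, we have $r(e)<30$ and $d(x),d(y)>R-10\ge k/2+64$. Thus every vertex of $P_x$ of depth at least $30$ lies in $Z(e)$, and this includes all vertices of $P_x$ within $k/2$ steps of $x$. Let $z$ be the deepest vertex of $P_x$ with $c(z)=2$, if there is one. Then $z$ has degree $3$, and all other vertices of $P_x\cap Z(e)$ have degree $2$.

Suppose that $z$ is $s\le k/2$ steps above $x$. The vertices strictly above $z$ of depth at least $30$ form a thread, so $d(x)-s-30\le m$. Hence
\[
k/2-s<m-34.
\]
Let $e'$ be the link to which the second link end below $z$ belongs. Then $e'$ is $e$ or a sibling of $e$, so $\delta(e')<15$ and $p(e')>m-30>k/2-s$. The third edge at $z$ leads to an end of the thread $T(e')$. Therefore a path which takes this edge remains in $T(e')\subseteq Z(e')$ for more than $k/2-s$ steps. The same argument applies to $P_y$. A path of length at most $k/2$ from $x$ either moves up $P_x$, or crosses $e$ and moves up $P_y$, and it can turn off only in the way just described. This proves the claim.

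Now let $e$ and $f$ be tight. Since $H$ has diameter at most $k-1$, some vertex is within distance $k/2$ of both an end of $e$ and an end of $f$. By the claim, $e$ and $f$ are at distance at most $3$ in the graph of the sibling relation. This graph has maximum degree at most $2$, so there are at most $7$ tight links.

By \eqref{eq:w}, we have $w(e)-(k-6)\le5-\delta(e)\le5$ for every link. If $5-\delta(e)>0$ and $e$ is not tight, then $e$ has a sibling $e'$ with $5-\delta(e')\le-10$. Each such $e'$ has at most two siblings. Hence the links that are not tight contribute at most $0$ to $\sum_e(5-\delta(e))$, and the tight links contribute at most $35$.
\end{proof}

In the remaining case the leaves play a role. Call a link $e$ \emph{heavy} if $w^*(e)>2k-10$.

\begin{lemma}\label{lem:heavy}
If $m>k-150$, then there are at most $|S|/2$ heavy links.
\end{lemma}

\begin{proof}
Let $e=xy$ be heavy. Then $w(e)>k-5$, so $d(e)\ge k-4$, and $\delta(e)<4$ by \eqref{eq:w}. Thus
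\[
p(e)\ge m-7\ge k-156,\qquad d(e)\le2R\le k+147.
\]
The depths of the two anchors of $T(e)$ therefore sum to $d(e)-p(e)\le303$. Each vertex of $T(e)$ without a leaf contributes $1$ to $2w(e)-w^*(e)$, which is less than $8$. So $T(e)$ has at most $7$ such vertices.

By Lemma~\ref{lem:thread}, the anchors of $T(e)$ are joined by paths of two different lengths, both at most $157$. As $303+157\le K$, Lemma~\ref{lem:short} shows that the anchors have different roots. These are the roots of $x$ and $y$, which we call the roots of $e$. It now suffices to prove that no two heavy links have a common root.

Suppose that distinct heavy links $e,e'$ have a common root $a$, and let $b,b'\ne a$ be their other roots. Let $u_0u_1\cdots u_N$ be the path from $a$ to $b$ formed by $e$ and forest edges, and define $u'_0u'_1\cdots u'_{N'}$ from $a$ to $b'$ in the same way. We have $N,N'\ge k-3$, and $u_i\in T(e)$ and $u_i'\in T(e')$ whenever $303<i<k-306$. There are at least $15$ integers $i$ with
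\[
k/2-330\le i\le k/2-315,
\]
so we can choose one with $\lambda(u_i)=\lambda(u'_i)=1$. By Lemma~\ref{lem:leaves}, there is a $u_i$--$u_i'$ path $P$ of length $k-3$.

The threads $T(e)$ and $T(e')$ are disjoint, and neither contains an anchor of the other. So $P$ first follows $T(e)$ to an anchor $z$, then follows a path $P'$ to an anchor $z'$ of $T(e')$, and finally follows $T(e')$. The first and last parts each have length at least $i-303\ge k/2-633$. Hence $P'$ has length at most $1263$. Since $606+1263\le K$, Lemma~\ref{lem:short} applies to $P'$.

\textbf{Case 1:} Both $z$ and $z'$ have root $a$. Then $P'$ has length at most $d(z)+d(z')$, so $P$ has length at most $2i<k-3$.

\textbf{Case 2:} Exactly one of them has root $a$, say $z$. Then $P$ goes from $u_i$ to $a$, uses at least one edge of $H[S]$ to reach $b'$, and goes from $b'$ to $u_i'$. Its length is at least $i+1+(N'-i)\ge k-2$.

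\textbf{Case 3:} Neither has root $a$. Then the first and last parts of $P$ each have length at least $k-3-i-303\ge k/2+9$.

Each case contradicts the fact that $P$ has length $k-3$.
\end{proof}

Finally, a very long thread needs an interval of path lengths between its anchors, and $H[S]$ has to supply them.

\begin{lemma}\label{lem:log}
If $m>k-150$, then $\beta\ge\log k-3$.
\end{lemma}

\begin{proof}
The anchors of the thread in $S_0$ lie in $S$. By Lemma~\ref{lem:thread} they are joined by a path of each length from $150$ to $K$, and by Lemma~\ref{lem:short} these paths lie in $H[S]$. Their symmetric differences with any fixed one of them are distinct elements of the cycle space of $H[S]$, which has dimension $\beta$. Hence $2^\beta\ge K-149\ge k/8$.
\end{proof}

\subsection{Main Result for Long Cycles}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
First suppose that $m\le k-150$. By \eqref{eq:S}, \eqref{eq:n}, and Lemma~\ref{lem:nolong},
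\[
n\le2k+74+2K\beta+(2k-12)t\le(2k-12)(t+\beta+2).
\]
Therefore
\[
e(G)-n=t+\beta-1\ge\frac n{2k-12}-3\ge\frac n{2k-10}+\frac n{2k^2}-3.
\]

Now suppose that $m>k-150$. Every link has $w^*(e)\le2k-2$ by \eqref{eq:w}. So \eqref{eq:S}, \eqref{eq:n}, and Lemma~\ref{lem:heavy} give
\[
n\le2|S|+(2k-10)t+8\cdot\frac{|S|}2\le6k+12+6K\beta+(2k-10)t\le(2k-10)\left(t+\frac\beta2+\frac72\right),
\]
where we used $6K\le k-5$. By Lemma~\ref{lem:log},
\[
e(G)-n=t+\beta-1\ge\frac n{2k-10}+\frac\beta2-\frac92\ge\frac n{2k-10}+\frac12\log k-6.\qedhere
\]
\end{proof}

\subsection{Near Optimality of the Error Term}

We keep the long paths and leaves from the construction in \cite{FK}. The core there is a wheel, and we replace it by chains of blocks, each of which realizes an interval of path lengths as in \cite{E}. The block sizes grow like powers of $2$, as in the sparse pancyclic graphs going back to Bondy \cite{B}.

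\begin{proposition}\label{prop:construction}
If $k\ge14000$ and $n\ge8k$, then $\ssat(n,C_k)\le n+\frac n{2k-10}+4\log k+48$.
\end{proposition}

\begin{proof}
Choose $s$ with $k/16<2^s\le k/8$, and let $L:=s+15\le\log k+12$. A \emph{chain} from $a$ to $b$ consists of a path $x_0x_1\cdots x_L$ from $a$ to $b$, called its \emph{spine}, and a \emph{detour} from $x_{j-1}$ to $x_j$ through new vertices for each $j$. The first $s$ detours have $1,2,4,\dots,2^{s-1}$ internal vertices, and the other $15$ have $2^s$ internal vertices each. Taking a detour lengthens the path by its number of internal vertices. Every integer from $0$ to $16\cdot2^s-1$ is a sum of some of these numbers, so a chain contains an $a$--$b$ path of each length from $L$ to $k$.

Let $Q$ be the union of three chains from $a$ to $b$ and of $a$--$b$ paths of lengths $1,\dots,L-1$, all disjoint apart from $a$ and $b$. We call these the \emph{pieces} of $Q$. Then $Q$ contains an $a$--$b$ path of each length from $1$ to $k$. Moreover, $e(Q)-|V(Q)|=4L$ and $3k\le|V(Q)|\le7k$.

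Let $M:=\lceil(n-|V(Q)|)/(2k-10)\rceil\le n/(2k-10)$. Form $Q^+$ by adding $M$ new internally disjoint $a$--$b$ paths of length $k-4$, which we call \emph{ears}. Since $n-|V(Q)|\ge k-5$, we have $M(k-5)\le n-|V(Q)|\le2M(k-5)$. So we can reach exactly $n$ vertices by attaching leaves to distinct internal vertices of ears. The resulting graph has $n+M+4L$ edges. To prove that it is $C_k$-semisaturated, it suffices to join any two distinct vertices $u,v$ of $Q^+$ by a path of each length $\ell\in\{k-3,k-2,k-1\}$.

Suppose first that $u$ and $v$ lie on a common ear, or are internal vertices of different ears. Let their distances from $a$ along their ears be $i\le j$. Go from $u$ to $a$, then through $Q$ to $b$, and then to $v$. The part in $Q$ needs to have length $\ell-(k-4)+(j-i)$. This lies between $1$ and $k$, so it is available.

Otherwise we may assume that $u\in V(Q)\setminus\{a,b\}$. Order the piece containing $u$ along its Hamiltonian path from $a$ to $b$. From any vertex of a piece we can move backwards in this order to $a$, or forwards to $b$, in at most $k/8+L$ steps. In a chain we do so by leaving the current detour and then following the spine. If $v$ lies in the same piece as $u$, then join the earlier of $u,v$ to $a$ and the later to $b$. If not, then join $v$ within its own piece or ear to the nearer of $a,b$, and join $u$ to the other. In both cases we obtain two disjoint paths of total length at most $5k/8+L$. The length still needed lies between $3k/8-L-3\ge L$ and $k$. One of the three chains meets our two paths only in $a$ and $b$, and it supplies this length.
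\end{proof}

Corollary~\ref{cor:log} follows from Theorem~\ref{thm:long} and Proposition~\ref{prop:construction}.

\section{Concluding Remarks}\label{S:con}

F\"uredi and Kim also suggested that $\ssat(n,C_5)$ might equal $\lceil\frac{11}8(n-1)\rceil$ for all large $n$. This is not quite the case. Join a new vertex to every vertex of $s$ disjoint paths on four vertices. Any two vertices of this graph are joined by paths of lengths $2$ and $3$, and any two nonadjacent vertices by a path of length $4$. Attaching a leaf to every vertex therefore gives a $C_5$-semisaturated graph with $8s+2$ vertices and $11s+1$ edges, which is one fewer than the suggested value.

\begin{problem}
Find the exact value of $\ssat(n,C_5)$ for large $n$.
\end{problem}

We made no attempt to optimize the constant $14000$, and our results do not cover $6\le k<14000$. Some restriction on $k$ is needed, since $\ssat(n,C_6)\le\lceil4n/3\rceil$ by \cite{FK}.

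\begin{problem}
Find the least $k_0$ such that $\ssat(n,C_k)=n+\frac n{2k-10}+o(n)$ for each fixed $k\ge k_0$.
\end{problem}

Finally, the two coefficients of $\log k$ in Corollary~\ref{cor:log} differ by a factor of $8$.

\begin{problem}
Is there a constant $\gamma$ such that $\ssat(n,C_k)=n+\frac n{2k-10}+(\gamma+o(1))\log k$ as $k\to\infty$ with $n\ge k^3$? If so, what is its value?
\end{problem}

\end{document}
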